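\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\dO}{\partial\Omega}
\DeclareMathOperator{\card}{Card}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Density theorems in large Bergman and Fock spaces]
{A short proof of the density theorems in large Bergman and Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sampling and interpolation theorems of
Borichev, Dhuez and Kellay. It uses Jensen's formula, finite Blaschke products, and one
$L^2$ estimate for $\db$. The disc, the plane, and all exponents $1\le p\le\infty$ are
treated together, and the weight need not be radial.
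\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be the unit disc $\D$ or the plane $\CC$, and let $h\in C^2(\Omega)$ be a real
function with $\Delta h>0$. For $1\le p\le\infty$, the space $\A^p_h$ consists of the
holomorphic functions $f$ on $\Omega$ with
$$
\|f\|_{p,h}=\|fe^{-h}\|_{L^p(\Omega,dm_2)}<\infty,
$$
where $m_2$ is area measure. For a function $f$ defined on $\Gamma\subset\Omega$, put
$$
\|f\|_{p,h,\Gamma}=\Bigl(\sum_{\gamma\in\Gamma}
\frac{|f(\gamma)|^pe^{-ph(\gamma)}}{\Delta h(\gamma)}\Bigr)^{1/p},\qquad
\|f\|_{\infty,h,\Gamma}=\sup_\Gamma|f|e^{-h}.
$$
We call $\Gamma$ a {\it sampling set} if $\|f\|_{p,h}\asymp\|f\|_{p,h,\Gamma}$ on $\A^p_h$.
We call it an {\it interpolation set} if every $v$ with $\|v\|_{p,h,\Gamma}<\infty$ is the
restriction of some $f\in\A^p_h$ with $\|f\|_{p,h}\le C\|v\|_{p,h,\Gamma}$. (For $p=\infty$
the norm bound is automatic, by the open mapping theorem.)

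Descriptions of such sets by densities originate with A.~Beurling \cite{B}. The classical
Fock and Bergman spaces were treated by K.~Seip and R.~Wallst\'en \cite{S,SW,S1}. Weights
on $\CC$ with $\Delta h\asymp1$ were treated in \cite{BO,OS}, and weights with doubling
Laplacian in \cite{MMO}.

A.~Borichev, R.~Dhuez and K.~Kellay \cite{BDK} solved both problems for radial weights of
arbitrarily fast growth. Following \cite{LS}, they approximate $h$ by the logarithm of the
modulus of an infinite product. They then divide by partial products of the
$\sigma$-function to get Gaussian peak functions, and use weak limits and truncated Taylor
series to reduce the problems to the theorems of \cite{S,SW}. We know of no other proof of
their full result. More recently, strict necessary conditions were obtained in several
variables, in \cite{GHOR} for Fock spaces and in \cite{HWZ} for non-radial exponential
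weights on the ball. These proofs also pass to limit spaces, and they rely on estimates of
the Bergman kernel.

The proof below needs no infinite products, limit spaces or Bergman kernels, and it assumes
no density theorem. Everything is expressed through the Jensen sum $N(a,R)$ of $\Gamma$ in
the disc of center $a$ and radius $R(\Delta h(a))^{-1/2}$. Its critical value is $R^2/4$.
Jensen's inequality limits the size at $a$ of a function vanishing on $\Gamma$; this gives
sufficiency for sampling and necessity for interpolation. A finite Blaschke product, cut
off and corrected by solving a $\db$ equation, nearly attains this limit; this gives the
other two implications. The density inequalities are strict because moving the points
slightly replaces $R$ by $R\pm\delta$. This changes $R^2/4$ by about $\delta R/2$, which
exceeds all the errors.

Several ingredients are borrowed. Stability under small displacements, and the use of
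Jensen's formula for sampling, go back to \cite{B,S}. Contracting an interpolation set
towards a point and then applying Jensen's formula is the method of J.~Ortega-Cerd\`a and
K.~Seip \cite{OS}; the elementary Lemma~\ref{max} lets us use it without adding points to
the set. Lemma~\ref{dbar} is H\"ormander's estimate \cite{H} with an exponential factor of
the kind used by M.~Christ \cite{C} and H.~Delin \cite{D}. The local estimates and the facts
on separated sets are standard. The form of the majorant $k$, and interpolation by
approximate peak functions followed by iteration, are as in \cite{BDK}. All these
ingredients are proved below.

Section~\ref{mr} states the theorems. Sections~\ref{sp}--\ref{sd} contain the peak functions
and the lemmas on separated sets and on densities. Sampling is treated in Section~\ref{ssa}
and interpolation in Section~\ref{sin}. The application to invariant subspaces given in
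\cite{BDK} is not discussed.

\section{Main results}
\label{mr}

We write $z\to\dO$ when $z$ leaves every compact subset of $\Omega$. Put
$\rho=(\Delta h)^{-1/2}$. Our only hypothesis is that $\rho$ is locally Lipschitz outside a
compact set and
\begin{equation}
\rho(z)\to0,\qquad \nabla\rho(z)\to0,\qquad z\to\dO.
\label{hyp}
\end{equation}
(Gradients of Lipschitz functions are taken almost everywhere.)

Let $\mathcal D(a,r)$ be the open disc of center $a$ and radius $r$, and set
$$
B(a,R)=\mathcal D(a,R\rho(a)),\qquad d_\rho(z,w)=\frac{|z-w|}{\min(\rho(z),\rho(w))}.
$$
A set is {\it $d_\rho$-separated}, or just {\it separated}, if $d_\rho$ is bounded away from
$0$ on pairs of its distinct points. The densities of $\Gamma$ are
\begin{align*}
D^-_\rho(\Gamma)&=\liminf_{R\to\infty}\,\liminf_{z\to\dO}\frac{\card(\Gamma\cap B(z,R))}{R^2},\\
D^+_\rho(\Gamma)&=\limsup_{R\to\infty}\,\limsup_{z\to\dO}\frac{\card(\Gamma\cap B(z,R))}{R^2}.
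\end{align*}

\begin{thm}
Let $1\le p\le\infty$. Then $\Gamma$ is a sampling set for $\A^p_h$ if and only if it has a
separated subset $\Gamma^*$ with $D^-_\rho(\Gamma^*)>\frac12$ and, in the case $p<\infty$,
it is a finite union of separated sets.
\label{t1}
\end{thm}

\begin{thm}
Let $1\le p\le\infty$. Then $\Gamma$ is an interpolation set for $\A^p_h$ if and only if it
is separated and $D^+_\rho(\Gamma)<\frac12$.
\label{t2}
\end{thm}

These statements contain Theorems 2.1--2.8 of \cite{BDK} (in the numbering of the arXiv
version). There $h$ is radial and satisfies \eqref{hyp}, together with monotonicity
assumptions and one of two further regularity conditions.

We make one normalization. Given $\ve>0$, the function $\min(\rho,t)$ is $\ve$-Lipschitz on
$\Omega$ for small $t>0$. It is comparable to $\rho$, and equals $\rho$ outside a compact
set. Replacing $\rho$ by it changes neither the separated sets nor the densities. So from
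now on we assume only that
\begin{equation}
\begin{gathered}
\Delta h>0,\qquad \rho\ \text{is positive and $\tfrac14$-Lipschitz},\\
\rho\to0,\quad\nabla\rho\to0,\quad\rho^2\Delta h\to1\quad\text{as }z\to\dO.
\end{gathered}
\label{std}
\end{equation}
In particular, $\rho^2\Delta h\asymp1$. Note that \eqref{std} remains true, with the same
$\rho$, for $h+|z|^2$, and for $h-\ve|z|^2$ if $\ve>0$ is small.

For every $a\in\Omega$ we have $B(a,2)\Subset\Omega$, and
$\frac12\le\rho/\rho(a)\le\frac32$ on this disc. The words ``for $a$ near $\dO$'' mean ``for
all $a$ outside a compact set, which may depend on the parameters already chosen''. The
Lipschitz bound for $\min(\rho,t)$ shows that for fixed $R$ we have $B(a,R)\Subset\Omega$
for $a$ near $\dO$, and
\begin{equation}
\sup_{B(a,R)}|\rho/\rho(a)-1|\to0,\qquad a\to\dO.
\label{slow}
\end{equation}

We write $u_f=|f|e^{-h}$. The space $\ell^p(\Gamma)$ carries the norm
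$\|x\|_{p,\Gamma}=(\sum|x_\gamma|^p\rho(\gamma)^2)^{1/p}$, or $\sup|x_\gamma|$ if
$p=\infty$. Thus $\|f\|_{p,h,\Gamma}\asymp\|u_f\|_{p,\Gamma}$. Positive constants $C,c$ do
not depend on the centers or the radii of the discs considered; constants $C_R$ may depend on
$R$.

\section{Peak functions}
\label{sp}

We first remove the harmonic part of $h$ on a disc.

\begin{lem}
{\rm(i)} For every $a\in\Omega$ there is a holomorphic function $E_a$ on $B(a,2)$ with
$|E_a|\asymp e^h$, uniformly in $a$.

{\rm(ii)} For $R>0$ and $a$ near $\dO$ there is a holomorphic function $E_{a,R}$ on $B(a,R)$
such that, with absolute constants,
$$
|E_{a,R}(z)|\asymp\exp\Bigl[h(z)-\frac{|z-a|^2}{4\rho(a)^2}\Bigr].
$$
\label{loc}
\end{lem}

\begin{proof}
Let $|\Delta\phi|\le A/r^2$ on the closure of $\mathcal D(a,r)$, and let $H$ be the harmonic
function with the boundary values of $\phi$. Comparison with
$\pm A(r^2-|z-a|^2)/(4r^2)$ gives $|\phi-H|\le A/4$. Take $E=\exp(H+i\tilde H)$, where
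$\tilde H$ is a harmonic conjugate. In (i), $\phi=h$ and $A\le C$. In (ii), $\phi$ is the
expression in brackets, and $A\to0$ as $a\to\dO$ by \eqref{std} and \eqref{slow}.
\end{proof}

Let $U$ be smooth. Apply the Cauchy--Pompeiu formula to $U/E_a$ on the discs
$\mathcal D(z,r)$, where $z\in B(a,1)$, and average over $r<\rho(a)$. This gives
\begin{equation}
\sup_{B(a,1)}|U|e^{-h}\le\frac{C}{\rho(a)^{2/p}}\|Ue^{-h}\|_{L^p(B(a,2))}
+C\rho(a)\sup_{B(a,2)}|\db U|e^{-h}.
\label{mean}
\end{equation}
For holomorphic $f$ put $u_f^*(a)=\sup_{B(a,1)}u_f$. By the Schwarz lemma,
\begin{equation}
\Bigl|\frac f{E_a}(z)-\frac f{E_a}(a)\Bigr|\le Cu_f^*(a)\frac{|z-a|}{\rho(a)},
\qquad z\in B(a,1).
\label{lip}
\end{equation}

Let $\sigma(a,z)$ be the distance in the metric $|dz|/\rho(z)$ on $\Omega$.

\begin{lem}
For every $\ve>0$ we have $1+d_\rho(a,z)\le C_\ve e^{2\ve\sigma(a,z)}$ for all $a,z\in\Omega$.
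\label{dist}
\end{lem}

\begin{proof}
For small $t$, the function $\tau=\min(\rho,t)\asymp\rho$ satisfies
$|\nabla\log\tau|\le\ve/\rho$. Hence $\rho(z)/\rho(a)$ and its reciprocal are at most
$C_\ve e^{\ve\sigma(a,z)}$. So a path which starts at $a$ and has length $s$ in our metric has
Euclidean length at most $C_\ve\rho(a)\int_0^se^{\ve y}dy$. Therefore
$|z-a|\le C_\ve\rho(a)e^{\ve\sigma(a,z)}$, and the lemma follows.
\end{proof}

\begin{lem}
There is $\kappa_0>0$ with the following property. Let $0<\kappa\le\kappa_0$, $a\in\Omega$,
$\psi=h-\kappa\sigma(a,\cdot)$, and $\varphi\in C_c^\infty(\Omega)$. Then $\db U=\varphi$ has
a smooth solution with $\|Ue^{-\psi}\|_{L^2}\le C\|\rho\varphi e^{-\psi}\|_{L^2}$, where $C$
depends only on $h$.
\label{dbar}
\end{lem}

\begin{proof}
For a Lipschitz function $v$ with compact support, integration by parts gives
$$
\|\db v-v\db h\|_{L^2}^2=\|\partial v+v\partial h\|_{L^2}^2+\frac12\int|v|^2\Delta h\,dm_2
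\ge\kappa_0^2\|v/\rho\|_{L^2}^2,
$$
where $\kappa_0^2=\frac12\inf\rho^2\Delta h$. Since $|\db\psi-\db h|\le\kappa_0/(2\rho)$, we
get $\|\db v-v\db\psi\|_{L^2}\ge\frac12\kappa_0\|v/\rho\|_{L^2}$. Take $v=ge^\psi$ with
$g\in C_c^\infty(\Omega)$. Then
$$
\Bigl|\int g\varphi\,dm_2\Bigr|\le\frac2{\kappa_0}\|\rho\varphi e^{-\psi}\|_{L^2}
\|e^\psi\db g\|_{L^2}.
$$
The Hahn--Banach theorem gives $U$, with the required bound, such that
$\int U\db g\,dm_2=-\int g\varphi\,dm_2$ for all $g$. Thus $\db U=\varphi$, and $U$ is smooth
because $\varphi$ is.
\end{proof}

For a locally finite set $\Gamma\subset\Omega$ define the Jensen sum
$$
N_\Gamma(a,R)=\sum_{\gamma\in\Gamma\setminus\{a\}}\log^+\frac{R\rho(a)}{|\gamma-a|},
$$
and put $k(a,z)=(1+d_\rho(a,z))^{-5}$. The Lipschitz property of $\rho$ gives
\begin{equation}
\frac{\rho(a)}{\rho(z)}\le1+d_\rho(a,z),\qquad
k(a,z)\le\Bigl(1+\frac{|z-a|}{\rho(a)}\Bigr)^{-3}\min\Bigl(1,\frac{\rho(z)^2}{\rho(a)^2}\Bigr).
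\label{kk}
\end{equation}
In particular,
\begin{equation}
\int_\Omega k(a,z)\,dm_2(z)\le C\rho(a)^2.
\label{kint}
\end{equation}

\begin{prop}
Let $\kappa>0$ and $R\ge2$, and let $a$ be near $\dO$. For every locally finite $\Gamma$
there is $F\in\A^p_h$ such that
\begin{gather*}
|F(a)e^{-h(a)}-1|\le\eta,\qquad
u_F(\gamma)\le\eta\,k(a,\gamma)\quad(\gamma\in\Gamma\setminus\{a\}),\\
u_F(z)\le C_Re^{N}k(a,z)\quad(z\in\Omega),
\end{gather*}
where $N=N_\Gamma(a,R)$ and
$$
\eta=C_\kappa\exp\bigl[N-R^2/4+\kappa R\bigr].
$$
Here $C_\kappa$ depends only on $h$ and $\kappa$. Neither $C_R$ nor the required closeness of
$a$ to $\dO$ depends on $\Gamma$.
\label{peak}
\end{prop}

\begin{proof}
It is enough to prove this for $\kappa\le\kappa_0$, with $3\kappa$ in place of $\kappa$ in
the definition of $\eta$. Let $b$ be the finite Blaschke product for the disc $B(a,R)$ with
simple zeros at the points of $\Gamma\cap B(a,R)\setminus\{a\}$. Then $|b|\le1$ and
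$|b(a)|=e^{-N}$. Choose $\chi\in C_c^\infty(B(a,R))$ with $0\le\chi\le1$, $\chi=1$ on
$B(a,R-1/R)$, and $|\db\chi|\le CR/\rho(a)$. Set
$$
G=e^{h(a)}\chi\,\frac{b\,E_{a,R}}{b(a)E_{a,R}(a)},\qquad\varphi=\db G.
$$
Then $G(a)=e^{h(a)}$, and $G=0$ on $\Gamma\setminus\{a\}$. By Lemma~\ref{loc}(ii) and the
inequality $(R-1/R)^2\ge R^2-2$,
$$
|G|e^{-h}\le Ce^N,\qquad\rho|\varphi|e^{-h}\le CRe^{N-R^2/4}.
$$

Take $\psi$ and $U$ from Lemma~\ref{dbar}. Since $\sigma(a,\cdot)\le2R$ on $B(a,R)$, we have
$$
\rho|\varphi|e^{-\psi}\le CM,\qquad\|Ue^{-\psi}\|_{L^2}\le CMR\rho(a),
\qquad M=Re^{N-R^2/4+2\kappa R}.
$$
On each disc $B(z,2)$ the oscillation of $\sigma(a,\cdot)$ is bounded. So \eqref{mean},
applied at $z$ with $p=2$, gives
$$
|U(z)|e^{-h(z)}\le CMR\Bigl(1+\frac{\rho(a)}{\rho(z)}\Bigr)e^{-\kappa\sigma(a,z)}
\le C_\kappa MR\,k(a,z).
$$
The last step uses \eqref{kk} and Lemma~\ref{dist} with $\ve=\kappa/12$. As
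$R^2\le C_\kappa e^{\kappa R}$, we obtain $|U|e^{-h}\le\eta\,k(a,\cdot)$. The holomorphic
function $F=G-U$ has the stated properties, because $k(a,\cdot)\ge(1+2R)^{-5}$ on the support
of $G$. It belongs to $\A^p_h$ by \eqref{kint}.
\end{proof}

\section{$d_\rho$-separated sets}
\label{ss}

Let $\Gamma$ be separated. For small $c$ the discs $B(\gamma,c)$, $\gamma\in\Gamma$, are
pairwise disjoint. Comparing areas, we see that $\Gamma$ is locally finite, that the discs
$B(\gamma,2)$ have bounded overlap, and that $\card(\Gamma\cap B(a,R))\le C(1+R)^2$ for $a$
near $\dO$. By \eqref{mean} and the bounded overlap,
\begin{equation}
\|u_f^*\|_{p,\Gamma}\le C\|f\|_{p,h}.
\label{bess}
\end{equation}
This extends to finite unions of separated sets, and for $p=\infty$ it is trivial for every
$\Gamma$.

\begin{lem}
Let $\Gamma$ be separated. Then
\begin{equation}
\sum_{\gamma\in\Gamma}k(z,\gamma)\le C,\qquad
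\sum_{\gamma\in\Gamma}k(z,\gamma)\rho(\gamma)^2\le C\rho(z)^2,\qquad z\in\Omega.
\label{ksum}
\end{equation}
For $x\in\ell^p(\Gamma)$, the function $Kx=\sum_\gamma|x_\gamma|k(\gamma,\cdot)$ is locally
bounded, and
$$
\|Kx\|_{L^p(\Omega)}+\|Kx\|_{p,\Gamma}\le C\|x\|_{p,\Gamma}.
$$
The constants depend on $\Gamma$ only through its separation constant.
\label{schur}
\end{lem}

\begin{proof}
For $w\in B(\gamma,c)$ we have $\rho(z)+|w-z|\le C(\rho(z)+|\gamma-z|)$. Hence
$$
\sum_\gamma\Bigl(1+\frac{|\gamma-z|}{\rho(z)}\Bigr)^{-3}\rho(\gamma)^2
\le C\int_\CC\Bigl(1+\frac{|w-z|}{\rho(z)}\Bigr)^{-3}dm_2(w)=C\rho(z)^2,
$$
and \eqref{ksum} follows from \eqref{kk}. This settles the case $p=\infty$. For $p<\infty$,
H\"older's inequality gives $(Kx)^p\le C\sum_\gamma|x_\gamma|^pk(\gamma,\cdot)$. It remains
to use \eqref{kk}, \eqref{kint} and \eqref{ksum}.
\end{proof}

\begin{lem}
{\rm(i)} If $p<\infty$ and $\|f\|_{p,h,\Gamma}\le C\|f\|_{p,h}$ on $\A^p_h$, then $\Gamma$ is
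a finite union of separated sets.

{\rm(ii)} Every interpolation set is separated.
\label{sep}
\end{lem}

\begin{proof}
(i) Apply Proposition~\ref{peak} to the empty set, with $R$ fixed so large that
$\eta\le\frac12$. For $a$ near $\dO$ we get $F$ with $u_F(a)\ge\frac12$ and
$u_F\le Ck(a,\cdot)$. Then $\|F\|_{p,h}^p\le C\rho(a)^2$, and $u_F\ge c$ on $B(a,c)$ by
\eqref{lip}. Hence $\card(\Gamma\cap B(a,c))\le C$. For any $z_0\in\Omega$, dividing one such
$F$ by a power of $z-z_0$ gives an element of $\A^p_h$ which does not vanish at $z_0$. So
$\Gamma$ is locally finite, and the bound on $\card(\Gamma\cap B(a,c))$ holds for all
$a\in\Omega$. The graph on $\Gamma$ which joins points with $d_\rho<c$ thus has bounded
degree, and can be colored with finitely many colors.

(ii) Given $\gamma\in\Gamma$, take $f$ with $u_f(\gamma)=1$, $f=0$ on
$\Gamma\setminus\{\gamma\}$, and $\|f\|_{p,h}\le C\rho(\gamma)^{2/p}$. By \eqref{mean},
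$u_f^*(\gamma)\le C$. By \eqref{lip}, $f$ has no zeros in $B(\gamma,c)$.
\end{proof}

\begin{lem}
{\rm(i)} Let $\Gamma$ be a separated sampling {\rm(}interpolation{\rm)} set. There is
$\delta\in(0,\frac12)$ such that, whenever $|\gamma'-\gamma|\le2\delta\rho(\gamma)$ for all
$\gamma\in\Gamma$, the points $\gamma'$ are distinct and form a separated sampling
{\rm(}interpolation{\rm)} set $\Gamma'$. All the constants are uniform in $\Gamma'$.

{\rm(ii)} Every sampling set contains a separated sampling set.
\label{stab}
\end{lem}

\begin{proof}
In both cases \eqref{bess} holds for $\Gamma$; in (ii) this follows from Lemma~\ref{sep}(i).
Given points $\gamma'$ with $|\gamma'-\gamma|\le2\delta\rho(\gamma)$, define
$T,T':\A^p_h\to\ell^p(\Gamma)$ by
$$
(Tf)_\gamma=\frac f{E_\gamma}(\gamma),\qquad(T'f)_\gamma=\frac f{E_\gamma}(\gamma').
$$
By \eqref{lip} and \eqref{bess}, $\|T-T'\|\le C\delta$. Let $\delta$ be small. If $T$ is
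bounded below, then so is $T'$, with half the constant. If every $x$ has a $T$-preimage of
norm at most $M\|x\|_{p,\Gamma}$, then successive approximation gives a $T'$-preimage of norm
at most $2M\|x\|_{p,\Gamma}$. Since $|E_\gamma(\gamma')|\asymp e^{h(\gamma')}$ and
$\rho(\gamma')\asymp\rho(\gamma)$, and since small displacements preserve separation, (i)
follows.

For (ii), let $\Gamma^*\subset\Gamma$ be a maximal subset separated with constant $\delta$.
Choose $\gamma'\in\Gamma^*$ with $d_\rho(\gamma,\gamma')<\delta$. If $p<\infty$, each point
of $\Gamma^*$ is chosen a bounded number of times, by Lemma~\ref{sep}(i). So for every $p$
we have $c\|f\|_{p,h}\le\|T'f\|_{p,\Gamma}\le C\|f\|_{p,h,\Gamma^*}$.
\end{proof}

\section{Asymptotic densities}
\label{sd}

Here we compare densities with Jensen sums. We use the identity
\begin{equation}
\int_\CC\log^+\frac r{|\zeta|}\,dm_2(\zeta)=\frac{\pi r^2}2.
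\label{logint}
\end{equation}

\begin{lem}
Let $\Gamma$ be separated.

{\rm(i)} If $D^-_\rho(\Gamma)>\frac12$, there is $\ve>0$ such that for every large $R$ we have
$N_\Gamma(a,R)\ge(\frac14+\ve)R^2$ for $a\notin\Gamma$ near $\dO$.

{\rm(ii)} If $D^+_\rho(\Gamma)<\frac12$, there is $\ve>0$ such that for every large $R$ we
have $N_\Gamma(a,R)\le(\frac14-\ve)R^2$ for $a\in\Gamma$ near $\dO$.

{\rm(iii)} If for some $R$ we have $N_\Gamma(a,R)\ge R^2/4+1$ for $a\notin\Gamma$ near $\dO$,
then $D^-_\rho(\Gamma)>\frac12$.
\label{dens}
\end{lem}

\begin{proof}
Put $n(a,r)=\card(\Gamma\cap B(a,r)\setminus\{a\})$. Then
$N_\Gamma(a,R)=\int_0^Rn(a,r)\,dr/r$.

(i) There are $q>\frac12$ and $r_0$ with $\liminf_{a\to\dO}n(a,r)\ge qr^2$ for $r\ge r_0$. By
Fatou's lemma, $\liminf_{a\to\dO}N_\Gamma(a,R)\ge q(R^2-r_0^2)/2$.

(ii) There are $q<\frac12$ and $r_0$ with $\limsup_{a\to\dO}n(a,r)\le q\max(r,r_0)^2$ for all
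$r$. For $a\in\Gamma$ near $\dO$, the function $n(a,\cdot)$ vanishes on $[0,c]$ and is at most
$C_R$ on $[0,R]$. By the reverse Fatou lemma, the upper limit of $N_\Gamma(a,R)$ along
$\Gamma$ is at most $qR^2/2+C$.

(iii) Fix $S>2R$ and integrate the hypothesis over $a\in B(z,S-2R)$. For $z$ near $\dO$, only
the points of $\Gamma\cap B(z,S)$ contribute. By \eqref{slow} and \eqref{logint},
$$
(S-2R)^2\Bigl(\frac{R^2}4+1\Bigr)\le(1+o(1))\frac{R^2}2\card(\Gamma\cap B(z,S)),
\qquad z\to\dO.
$$
Hence $D^-_\rho(\Gamma)\ge\frac12+2R^{-2}$.
\end{proof}

For interpolation sets we shall control Jensen sums only at centers close to the set. The next
lemma shows that such centers suffice.

\begin{lem}
Let $\Lambda$ be a non-empty finite subset of a disc of radius $Sr$, and let $0<\delta<R$.
There are $\lambda_0\in\Lambda$ and $a\in\CC$ with $|a-\lambda_0|\le\delta r$ such that
$$
\frac{R^2-\delta^2}{2(S+R)^2}\card\Lambda\le\log\frac R\delta+
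\sum_{\lambda\in\Lambda\setminus\{\lambda_0\}}\log^+\frac{Rr}{|a-\lambda|}.
$$
\label{max}
\end{lem}

\begin{proof}
We may take $r=1$. The continuous function
$$
\Phi(\zeta)=\sum_{\lambda\in\Lambda}\log^+\frac R{\max(|\zeta-\lambda|,\delta)}
$$
vanishes outside a disc of radius $S+R$. By \eqref{logint}, its integral is
$\frac\pi2(R^2-\delta^2)\card\Lambda$. So $\max\Phi$ is at least the left-hand side above.
Outside the discs $|\zeta-\lambda|\le\delta$ the function $\Phi$ is subharmonic. Hence it
attains its maximum at a point $a$ of one of these discs.
\end{proof}

\section{The sampling theorem}
\label{ssa}

\begin{proof}[Proof of Theorem~{\rm\ref{t1}}]
By \eqref{bess} and Lemmas~\ref{sep}(i) and \ref{stab}(ii), it suffices to show that a
separated set $\Gamma$ is a sampling set if and only if $D^-_\rho(\Gamma)>\frac12$.
\smallskip

(A) Let $\Gamma$ be a sampling set, and take $\delta$ from Lemma~\ref{stab}(i). Let $R\ge2$,
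and let $a\notin\Gamma$ be near $\dO$. Move each $\gamma\in\Gamma\cap B(a,R+\delta)$ to
$$
\gamma'=a+(1+\delta/R)(\gamma-a),
$$
and leave the other points fixed. By \eqref{slow}, Lemma~\ref{stab}(i) applies to the
resulting set $\Gamma'$. Moreover, $a\notin\Gamma'$ and
$N_{\Gamma'}(a,R+\delta)=N_\Gamma(a,R)$. Proposition~\ref{peak}, for the set $\Gamma'$, the
radius $R+\delta$ and $\kappa=\delta/4$, gives a function $F$ with
$$
\eta=C\exp\bigl[N_\Gamma(a,R)-R^2/4-\delta R/4\bigr].
$$
By \eqref{mean}, the sampling inequality for $\Gamma'$, and \eqref{ksum},
$$
1-\eta\le u_F(a)\le C\rho(a)^{-2/p}\|F\|_{p,h}
\le C\rho(a)^{-2/p}\|F\|_{p,h,\Gamma'}\le C\eta.
$$
Thus $\eta\ge c$, that is,
$$
N_\Gamma(a,R)\ge R^2/4+\delta R/4-C,
$$
with $C$ independent of $a$ and $R$. For large $R$, Lemma~\ref{dens}(iii) gives
$D^-_\rho(\Gamma)>\frac12$.
\smallskip

(B) Let $D^-_\rho(\Gamma)>\frac12$, and take $\ve$ from Lemma~\ref{dens}(i). Let $R$ be large,
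let $a\notin\Gamma$ be near $\dO$, and let $f\in\A^p_h$. Put
$$
g(w)=\frac f{E_{a,R}}(a+\rho(a)w),\qquad|w|<R,
$$
so that $|g(w)|\asymp u_f(a+\rho(a)w)e^{|w|^2/4}$. Let $L$ be the Lagrange polynomial which
agrees with $g$ at the points $(\gamma-a)/\rho(a)$, $\gamma\in\Gamma\cap B(a,R)$. There are at
most $C_R$ such points, and their mutual distances are at least $c$. Hence
$|L(w)|\le C_R\max_{\Gamma\cap B(a,R)}u_f$ for $|w|<R$. Jensen's inequality gives
$$
|g(0)-L(0)|\le e^{-N_\Gamma(a,R)}\sup_{|w|<R}|g-L|,
$$
and therefore
\begin{equation}
u_f(a)\le Ce^{-\ve R^2}\sup_{B(a,R)}u_f+C_R\max_{\Gamma\cap B(a,R)}u_f.
\label{local}
\end{equation}
This is trivially true for $a\in\Gamma$. So it holds for all $a\in\Omega\setminus Q$, where
$Q\subset\Omega$ is a closed disc centered at $0$ which depends on $R$.

We claim that
\begin{equation}
\|u_f\|_{L^p(\Omega\setminus Q)}\le CR^{2/p}e^{-\ve R^2}\|f\|_{p,h}+C_R\|f\|_{p,h,\Gamma}.
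\label{out}
\end{equation}
For $p=\infty$ this is immediate. Let $p<\infty$. Enlarging $Q$, we may assume that
$\frac12\le\rho/\rho(a)\le2$ on $B(a,R+4)$ for $a\notin Q$. By \eqref{mean},
$$
\sup_{B(a,R)}u_f^p\le\frac C{\rho(a)^2}\int_{B(a,R+4)}u_f^p\,dm_2.
$$
A given point $z$ lies in $B(a,R+4)$, with $a\notin Q$, only if $a\in B(z,2R+8)$ and
$\rho(a)\asymp\rho(z)$. Now raise \eqref{local} to the power $p$, bound the maximum by the
sum, and integrate in $a$. Fubini's theorem gives \eqref{out}.

Fix $R$ so that the first coefficient in \eqref{out} is at most $\frac12$. Then
\begin{equation}
\|f\|_{p,h}\le C\|f\|_{p,h,\Gamma}+C\max_Q|f|,\qquad f\in\A^p_h.
\label{fred}
\end{equation}

It remains to remove the last term. Suppose that $f\in\A^p_h$ vanishes on $\Gamma$. Then
$z^nf\in\A^p_{h+|z|^2}$ for all $n$. Inequality \eqref{fred} also holds for the weight
$h+|z|^2$, with some disc $\{|z|\le s\}\subset\Omega$ in place of $Q$. So
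$\|z^nf\|_{p,h+|z|^2}=O(s^n)$ as $n\to\infty$. This forces $f=0$ for $|z|>s$, and hence
$f\equiv0$.

Now suppose that $\|f_j\|_{p,h}=1$ and $\|f_j\|_{p,h,\Gamma}\to0$. By \eqref{mean} and
Montel's theorem, a subsequence converges locally uniformly to a function in $\A^p_h$ which
vanishes on $\Gamma$, that is, to $0$. This contradicts \eqref{fred}. Thus $\Gamma$ is a
sampling set.
\end{proof}

\section{The interpolation theorem}
\label{sin}

\begin{proof}[Proof of Theorem~{\rm\ref{t2}}]
By Lemma~\ref{sep}(ii), we may assume that $\Gamma$ is separated.
\smallskip

(A) Let $\Gamma$ be an interpolation set, and take $\delta$ from Lemma~\ref{stab}(i). Fix
$R,S\ge2$. Let $z$ be near $\dO$, and put $r=\rho(z)$ and $\Lambda=\Gamma\cap B(z,S)$. If
$\Lambda\ne\emptyset$, take $\lambda_0$ and $a$ from Lemma~\ref{max}. Move $\lambda_0$ to $a$,
move every other $\lambda\in\Lambda\cap\mathcal D(a,Rr)$ to
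$$
\lambda'=a+(1-\delta/R)(\lambda-a),
$$
and leave the remaining points of $\Gamma$ fixed. Each displacement is at most $\delta r$. So
by \eqref{slow} and Lemma~\ref{stab}(i), there is $f$ with $u_f(a)=1$ and
$\|f\|_{p,h}\le C\rho(a)^{2/p}$ which vanishes at all these points $\lambda'$. By
\eqref{mean} and \eqref{slow}, $u_f\le C$ on $B(a,2R)$. Jensen's inequality for $f/E_{a,2R}$
in the disc $\mathcal D(a,(R-\delta)r)$ gives
$$
\sum_{\lambda\in\Lambda\setminus\{\lambda_0\}}\log^+\frac{Rr}{|a-\lambda|}
\le\frac{(R-\delta)^2r^2}{4\rho(a)^2}+C\le\frac{(R-\delta)^2}4+C+1,
$$
since $r/\rho(a)\to1$ as $z\to\dO$. Here $C$ does not depend on $R$, $S$ or $z$. Insert this
in Lemma~\ref{max}, and let $z\to\dO$ and then $S\to\infty$. We obtain
$$
\frac{R^2-\delta^2}2\,D^+_\rho(\Gamma)\le\frac{(R-\delta)^2}4+\log\frac R\delta+C+1.
$$
For large $R$ the right-hand side is less than $(R^2-\delta^2)/4$. Hence
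$D^+_\rho(\Gamma)<\frac12$.
\smallskip

(B) Let $D^+_\rho(\Gamma)<\frac12$, take $\ve$ from Lemma~\ref{dens}(ii), and let $R$ be
large. Proposition~\ref{peak}, with $\kappa=1$ and $a=\gamma$, gives functions $F_\gamma$ for
all $\gamma$ in a set $\Gamma_1\subset\Gamma$ with $\Gamma\setminus\Gamma_1$ finite. For all
of them $\eta\le Ce^{R-\ve R^2}$. Given $x\in\ell^p(\Gamma_1)$, put
$$
Px=\sum_{\gamma\in\Gamma_1}x_\gamma F_\gamma.
$$
The series converges absolutely, and its partial sums are bounded by $C_Re^hKx$. So by
Lemma~\ref{schur}, $P$ is a bounded operator from $\ell^p(\Gamma_1)$ to $\A^p_h$. Moreover,
$$
\bigl|e^{-h(\gamma)}(Px)(\gamma)-x_\gamma\bigr|\le Ce^{R-\ve R^2}(Kx)(\gamma),
\qquad\gamma\in\Gamma_1.
$$
By Lemma~\ref{schur} again, for large $R$ the operator $x\mapsto(e^{-h}Px)|_{\Gamma_1}$ is
within $\frac12$ of the identity of $\ell^p(\Gamma_1)$. It is therefore invertible, and
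$\Gamma_1$ is an interpolation set.

It remains to restore the finite set $\Gamma\setminus\Gamma_1$. Apply what we have just
proved to the weight $h_1=h-\ve_1|z|^2$, with small $\ve_1>0$. We get a non-zero function in
$\A^p_{h_1}$ which vanishes at all but finitely many points of $\Gamma$. (If $\Gamma$ is
finite, any non-zero function from Proposition~\ref{peak} will do.) Multiplying it by a
polynomial, we get a non-zero $g\in\A^p_h$ which vanishes on $\Gamma$. For
$\lambda\in\Gamma\setminus\Gamma_1$, let $m$ be the order of the zero of $g$ at $\lambda$.
Then $g/(z-\lambda)^m$ belongs to $\A^p_h$, vanishes on $\Gamma\setminus\{\lambda\}$, and does
not vanish at $\lambda$. Adding multiples of these finitely many functions corrects the values
on $\Gamma\setminus\Gamma_1$. The norm bound is preserved, since point evaluations are bounded
by \eqref{mean}. Thus $\Gamma$ is an interpolation set.
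\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} B.~Berndtsson, J.~Ortega-Cerd\`a, \emph{On interpolation and sampling in Hilbert
spaces of analytic functions}, J. Reine Angew. Math. \textbf{464} (1995), 109--128.

\bibitem{B} A.~Beurling, \emph{The collected works of Arne Beurling, Vol.~2: Harmonic
analysis}, Birkh\"auser, Boston, 1989, 341--365.

\bibitem{BDK} A.~Borichev, R.~Dhuez, K.~Kellay, \emph{Sampling and interpolation in radial
weighted spaces of analytic functions}, arXiv:math/0506297; published as \emph{Sampling and
interpolation in large Bergman and Fock spaces}, J. Funct. Anal. \textbf{242} (2007), 563--606.

\bibitem{C} M.~Christ, \emph{On the $\db$ equation in weighted $L^2$ norms in $\CC^1$},
J. Geom. Anal. \textbf{1} (1991), 193--230.

\bibitem{D} H.~Delin, \emph{Pointwise estimates for the weighted Bergman projection kernel in
$\CC^n$, using a weighted $L^2$ estimate for the $\db$ equation}, Ann. Inst. Fourier
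\textbf{48} (1998), 967--997.

\bibitem{GHOR} K.~Gr\"ochenig, A.~Haimi, J.~Ortega-Cerd\`a, J.~L.~Romero, \emph{Strict density
inequalities for sampling and interpolation in weighted spaces of holomorphic functions},
J. Funct. Anal. \textbf{277} (2019); arXiv:1808.02703.

\bibitem{H} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\db$
operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{HWZ} Z.~Hu, X.~Wang, Z.~Zeng, \emph{Bergman kernel estimates and boundary densities
for nonradial exponential Bergman spaces on the unit ball}, arXiv:2612.05630.

\bibitem{LS} Yu.~Lyubarskii, K.~Seip, \emph{Sampling and interpolation of entire functions and
exponential systems in convex domains}, Ark. Mat. \textbf{32} (1994), 157--193.

\bibitem{MMO} N.~Marco, X.~Massaneda, J.~Ortega-Cerd\`a, \emph{Interpolating and sampling
sequences for entire functions}, Geom. Funct. Anal. \textbf{13} (2003), 862--914.

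\bibitem{OS} J.~Ortega-Cerd\`a, K.~Seip, \emph{Beurling-type density theorems for weighted
$L^p$ spaces of entire functions}, J. Anal. Math. \textbf{75} (1998), 247--266.

\bibitem{S} K.~Seip, \emph{Density theorems for sampling and interpolation in the
Bargmann--Fock space I}, J. Reine Angew. Math. \textbf{429} (1992), 91--106.

\bibitem{S1} K.~Seip, \emph{Beurling type density theorems in the unit disk}, Invent. Math.
\textbf{113} (1993), 21--39.

\bibitem{SW} K.~Seip, R.~Wallst\'en, \emph{Density theorems for sampling and interpolation in
the Bargmann--Fock space II}, J. Reine Angew. Math. \textbf{429} (1992), 107--113.

\end{thebibliography}

\end{document}
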